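\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{tm}{Theorem}[section]
\newtheorem{prop}[tm]{Proposition}
\newtheorem{lem}[tm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}

\title{Convergence in the parabolic-parabolic chemotaxis system with logistic source on $\R^N$ for arbitrary degradation rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the large time behavior of the chemotaxis system
\[
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\ t>0,\\
v_t=\Delta v-\lambda v+\mu u,& x\in\R^N,\ t>0,
\end{cases}
\]
with positive coefficients and $\inf u(\cdot,0)>0$. Shen and Xue proved that solutions are global and bounded when $b>\frac{N\chi\mu}{4}$. They obtained convergence to $(\frac ab,\frac{\mu a}{\lambda b})$ when $\lambda\ge\frac a2$ and $b>K\chi\mu$, for a non-explicit $K(a,\lambda,N)>\frac N4$. We first show that for $N\ge5$ the condition $b>\frac{N\chi\mu}{4}$ alone implies exponential convergence, for all $a$ and $\lambda$. For $N\le4$ we obtain the same conclusion when $b\ge(1+\frac N{20})\chi\mu$; no constant below $1$ can replace $1+\frac N{20}$. Next, we show in every dimension that bounded solutions converge when $b>\frac{\chi\mu}{4}\sqrt{a/\lambda}$, which is the exact threshold if $\lambda=a$. Finally, we prove that there is no nonconstant steady state bounded above and away from zero when $b\ge\chi\mu$, and this constant is optimal. The main tools are an entropy containing the term $v^{-a/\lambda}u^{-1}$ and a pointwise bound for the signal in entire solutions.
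\end{abstract}

\section{Introduction and the Statements of Main results}

This paper concerns the asymptotic behavior of positive solutions of
\begin{equation}\label{main}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),& x\in\R^N,\\
v_t=\Delta v-\lambda v+\mu u,& x\in\R^N,
\end{cases}
\end{equation}
where $\chi,a,b,\lambda,\mu>0$. Here $u$ is the density of a population with logistic growth. It drifts with sensitivity $\chi$ up the gradient of a signal $v$, which is produced at rate $\mu$ and decays at rate $\lambda$. Models of this kind go back to Keller and Segel \cite{KS}. A basic question is how strong the damping $b$ must be in order that all positive solutions approach the constant equilibrium.

Consider first bounded domains with Neumann boundary conditions. On convex domains, Winkler proved boundedness for $b>\frac{N\chi\mu}4$ in \cite{W1}, and global stability of the equilibrium for large $b$ in \cite{W3}. He and Zheng \cite{HZ} showed by an entropy argument that bounded solutions converge if, in our notation, $b>\frac{\chi\mu}4\sqrt{a/\lambda}$ (see also \cite{X}). This requirement becomes arbitrarily strong as $\lambda/a\to0$. Pointwise persistence was proved by Issa and Shen \cite{IS}. For recent progress on boundedness we refer to \cite{F}.

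On $\R^N$, the parabolic-elliptic counterpart of \eqref{main} was studied by Salako and Shen \cite{SS}, who proved convergence for $b>2\chi$ when $\lambda=\mu=1$. The work closest to ours is that of Shen and Xue \cite{SX1} on \eqref{main} itself. They proved global boundedness and persistence for $b>\frac{N\chi\mu}4$. Their convergence result \cite[Theorem 1.4]{SX1} needs two further assumptions,
\begin{equation}\label{old}
\lambda\ge\frac a2\qquad\text{and}\qquad b>K(a,\lambda,N)\chi\mu,
\end{equation}
where $K>\frac N4$ depends on unspecified semigroup constants. Other criteria for boundedness on $\R^N$ are given in \cite{HSZ,NZ}. Li and Chen \cite{LC} proved convergence for subquadratic damping when $\chi$ is below a threshold depending on the initial data. Their introduction also describes a small-$\chi$ result for quadratic damping without the assumption $\lambda\ge\frac a2$.

Our aim is to remove the assumptions \eqref{old}. We do so completely for $N\ge5$. For $N\le4$ we replace them by one explicit inequality, whose constant exceeds the best possible one by at most $5N$ percent.

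\subsection{Notations and statements of the main results}

Let $C^b_{\rm unif}(\R^N)$ be the space of bounded uniformly continuous functions, and let $C^{b,1}_{\rm unif}(\R^N)$ consist of those whose first derivatives also lie in $C^b_{\rm unif}(\R^N)$. Put $X=C^b_{\rm unif}(\R^N)\times C^{b,1}_{\rm unif}(\R^N)$. We call $(u_0,v_0)\in X$ \emph{admissible} if $\inf u_0>0$ and $v_0\ge0$.

By \cite[Theorem 1.1]{SX1}, admissible data generate a unique maximal nonnegative classical solution of \eqref{main}, continuous in time with values in $X$. We call it \emph{bounded} if it is global and $\sup_{t\geq 0}\|u(\cdot,t)\|_\infty<\infty$. Every such solution is bounded if $b>\frac{N\chi\mu}4$ \cite[Theorem 1.2]{SX1}, and also if $N\le2$ \cite[Theorem 1.3]{HSZ}.

Set
\[
\kappa=\frac{\chi\mu}{b},\qquad \sigma=\frac\lambda a,\qquad \kappa_T=(1+\sqrt\sigma)^2 .
\]
The decay rate of the linearization at the equilibrium is
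\[
\alpha_*=a\,\min_{r\ge0}\Big\{r+\frac{1+\sigma}2-\sqrt{\frac{(1-\sigma)^2}4+\kappa r}\Big\},
\]
and $\alpha_*>0$ exactly when $\kappa<\kappa_T$. We say that a solution \emph{converges at the linear rate} if $\alpha_*>0$ and for each $\alpha\in(0,\alpha_*)$ there is $C>0$, depending on the solution, such that
\[
\Big\|u(\cdot,t)-\frac ab\Big\|_\infty+\Big\|v(\cdot,t)-\frac{\mu a}{\lambda b}\Big\|_\infty\le Ce^{-\alpha t}\qquad\forall\,t\ge0 .
\]

We begin with persistence, which holds for all values of the parameters.

\begin{tm}\label{T1}
For every $M>0$ there is $m>0$, depending only on $M$, $N$ and the coefficients, such that every bounded solution with admissible data and $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le M$ satisfies $\liminf_{t\to\infty}\inf_xu(x,t)\ge m$.
\end{tm}

Our main result is the following.

\begin{tm}\label{T2}
Let $a,\lambda>0$ be arbitrary and let $b>\frac{N\chi\mu}4$. If $N\le4$, assume also that
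\[
b\ge\Big(1+\frac N{20}\Big)\chi\mu\qquad\text{or}\qquad b>\frac{\chi\mu}4\sqrt{\frac a\lambda}.
\]
Then every solution of \eqref{main} with admissible data converges at the linear rate.
\end{tm}

It follows from a more general statement on bounded solutions. Define
\[
K_N=\begin{cases}1+\frac N{20},&1\le N\le5,\\[2pt] \frac N4,&6\le N\le23,\\[2pt] \sqrt{2N}-1,&N\ge24.\end{cases}
\]
Note that $K_N\le\frac N4$ for $N\ge5$, that $K_N>\frac N4$ for $N\le4$, and that $K_N\ge1.05$ for all $N$.

\begin{tm}\label{T3}
Assume one of the conditions
\[
\text{\rm(H1)}\quad b>\frac{\chi\mu}4\sqrt{\frac a\lambda},\qquad\qquad\text{\rm(H2)}\quad b\ge K_N\chi\mu .
\]
Then every bounded solution of \eqref{main} with admissible data converges at the linear rate.
\end{tm}

The last theorem, on steady states, measures how close these conditions are to being necessary.

\begin{tm}\label{T4}
\begin{itemize}
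\item[(i)] If $b\ge\chi\mu$, then $(\frac ab,\frac{\mu a}{\lambda b})$ is the only bounded steady state of \eqref{main} with $\inf u>0$.
\item[(ii)] If $\kappa>\kappa_T$, then \eqref{main} has a nonconstant positive periodic steady state.
\item[(iii)] If $N\ge2$ and $\lambda\ne a$, then there is $\ep=\ep(\sigma)>0$ such that the conclusion of (ii) holds for all $\kappa>\kappa_T-\ep$.
\end{itemize}
\end{tm}

\subsection{Remarks on the main results}

\begin{itemize}
\item[1.] By Theorem \ref{T2}, convergence holds in the whole existence range $b>\frac{N\chi\mu}4$ of \cite{SX1} whenever $N\ge5$ or $\lambda\ge a/N^2$. The cases $N\le 4$, $\lambda\geq\frac a2$ of \eqref{old} are covered by (H1) for $N\ge2$. For $N=1$ and $\lambda\ge\frac a2$, (H1) shows that $K=\sqrt2/4$ suffices. For comparison, \cite[\S1.2, Remark 4]{SX1} reports that the constant obtained there tends to $N/0.28$ as $\lambda\to\infty$.

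\item[2.] Since $\kappa_T\to1$ as $\sigma\to0$, Theorem \ref{T4}(ii) shows that no condition $b\ge K\chi\mu$ with $K<1$ gives convergence for all $a$ and $\lambda$. So the constant in Theorem \ref{T4}(i) is optimal, and for $N\le3$ some hypothesis beyond $b>\frac{N\chi\mu}4$ is necessary in Theorem \ref{T2}.

\item[3.] Let $\kappa_*(\sigma,N)$ be the supremum of all $k$ such that, for every $\kappa<k$, all bounded solutions with admissible data converge to the equilibrium. Theorems \ref{T3} and \ref{T4} give
\[
\max\{4\sqrt\sigma,\ 1/K_N\}\le\kappa_*(\sigma,N)\le(1+\sqrt\sigma)^2 .
\]
In particular $\kappa_*(1,N)=4$. For $N\ge2$, the thresholds of global and of linear stability coincide if and only if $\lambda=a$.

\item[4.] The natural sharp statement for $N\le4$ is that $b\ge\chi\mu$ implies convergence for all $a$ and $\lambda$. We have not proved this. Theorem \ref{T4}(i) proves its stationary version, and the case left open is
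\[
1\le \frac b{\chi\mu}<1+\frac N{20},\qquad \frac\lambda a\le\Big(\frac{\chi\mu}{4b}\Big)^2 .
\]
We also do not treat equality in (H1), and we make no new claim about global existence.

\item[5.] The entropy used under (H1) is that of He and Zheng \cite{HZ}; our contribution there is its localization to $\R^N$. The main new ingredients are the entropy \eqref{newH} and the bound of Proposition \ref{signal}. The latter starts from Winkler's function $u+\frac{\chi}{2\mu}|\nabla v|^2$ \cite{W1}. Integrals of the form $\int u^p\varphi(v)$ appear in \cite{W2}, negative powers of $u$ are used for persistence in \cite{KuS}, and exponentially decaying weights are used on $\R^N$ in \cite{HSZ}. The persistence proof in \cite{SX1} also rests on eventual upper bounds; we give a different and short proof. Parts (ii) and (iii) of Theorem \ref{T4} are bifurcation results of a known kind (see \cite{KOST} for stripes and hexagons in this model), which we include to locate the thresholds.
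\end{itemize}

Section 2 contains the scaling and a basic identity. Theorem \ref{T1} is proved in Section 3. In Section 4 we bound the signal in entire solutions, and in Section 5 we prove Theorems \ref{T2} and \ref{T3}. Section 6 treats steady states.

\section{Preliminaries}

Replacing $(x,t,u,v)$ by $(\sqrt a\,x,\ at,\ \frac bau,\ \chi v)$ turns \eqref{main} into
\begin{equation}\label{S}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v)+u(1-u),\\
v_t=\Delta v-\sigma v+\kappa u .
\end{cases}
\end{equation}
From now on we work with \eqref{S}, so that $a=1$ in the formula for $\alpha_*$. We write
\[
\beta=\frac1\kappa,\qquad v_*=\frac\kappa\sigma,\qquad U=u-1,\qquad V=v-v_*,\qquad d^2=U^2+V^2 .
\]
Condition (H1) reads $\kappa<4\sqrt\sigma$, and (H2) reads $\beta\ge K_N$. The heat kernel at time $s$ is denoted by $G_s$.

\begin{lem}\label{reg}
Let $(u,v)$ be a bounded solution. For every $t_0>0$, the functions $u,v$ and all their derivatives are bounded on $\R^N\times[t_0,\infty)$. If $\limsup_{t\to\infty}\|u(\cdot,t)\|_\infty\le M$, then for large $t$ the functions $u,v,\nabla v,\Delta v$ are bounded by a constant depending only on $M,\kappa,\sigma,N$.
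\end{lem}

\begin{proof}
The variation of constants formula bounds $v$ and $\nabla v$, and the contribution of $v_0$ to these bounds decays exponentially. The first equation of \eqref{S} is then a linear equation in divergence form with bounded coefficients. Interior H\"older estimates for it, followed by interior Schauder estimates applied to the two equations in turn \cite{LSU}, give both assertions.
\end{proof}

By an \emph{entire solution} we mean a smooth solution of \eqref{S} on $\R^N\times\R$ which is bounded together with all its derivatives and satisfies $\inf u>0$. For such a solution
\[
v(\cdot,t)=\kappa\int_0^\infty e^{-\sigma s}G_s*u(\cdot,t-s)\,ds,
\]
so that $\inf v>0$ as well.

\begin{lem}\label{ident}
Let $(u,v)$ be a smooth solution of \eqref{S} with $u>0$, and let $H=H(u,v)$ be of class $C^2$. Then
\begin{equation}\label{id}
\p_tH=\Delta H-\nabla\cdot(uH_u\nabla v)-\cQ_H+R_H,
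\end{equation}
where
\begin{align*}
\cQ_H&=H_{uu}|\nabla u|^2+(2H_{uv}-uH_{uu})\nabla u\cdot\nabla v+(H_{vv}-uH_{uv})|\nabla v|^2,\\
R_H&=H_u\,u(1-u)+H_v\,(\kappa u-\sigma v).
\end{align*}
If $H=\psi(v)^2/u$, then
\begin{equation}\label{Qpsi}
\cQ_H=\frac2u\Big[\Big|\psi\frac{\nabla u}u-\Big(\psi'+\frac\psi2\Big)\nabla v\Big|^2+\psi\Big(\psi''-\frac\psi4\Big)|\nabla v|^2\Big].
\end{equation}
\end{lem}

\begin{proof}
Identity \eqref{id} follows from the chain rule and
\[
H_u\nabla\cdot(u\nabla v)=\nabla\cdot(uH_u\nabla v)-u\nabla v\cdot(H_{uu}\nabla u+H_{uv}\nabla v).
\]
For \eqref{Qpsi}, insert $H_{uu}=2\psi^2u^{-3}$, $H_{uv}=-2\psi\psi'u^{-2}$ and $H_{vv}=2(\psi'^2+\psi\psi'')u^{-1}$, and complete the square.
\end{proof}

For $0<\ep\le1$ we shall use the weights
\[
\rho=e^{-\ep\sqrt{1+|x-x_0|^2}}\qquad\text{and}\qquad\rho=e^{-\ep\sqrt{1+|x|^2+t^2}} .
\]
Both satisfy
\begin{equation}\label{rho}
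|\rho_t|+|\nabla\rho|+|\Delta\rho|\le C_N\,\ep\rho .
\end{equation}

\section{Persistence}

\begin{proof}[Proof of Theorem \ref{T1}]
By continuity in $X$, we have $\inf u(\cdot,t_0)>0$ for some $t_0>0$. On $[t_0,\infty)$ the function $u$ solves
\begin{equation}\label{lin}
u_t=\Delta u-\nabla v\cdot\nabla u+(1-u-\Delta v)u,
\end{equation}
whose coefficients are bounded. By comparison, $1/u$ is bounded on $\R^N\times[t_0,T]$ for every $T$.

Choose $t_1>t_0$ such that the uniform bounds of Lemma \ref{reg} hold for $t\ge t_1$. The constants below depend only on $M,\kappa,\sigma,N$. Take $H=e^v/u$. Then $\cQ_H\ge0$ by \eqref{Qpsi} with $\psi=e^{v/2}$. Moreover $uH_u=-H$ and
\[
R_H=H\big((1+\kappa)u-1-\sigma v\big)\le-H+(1+\kappa)e^v\le-H+C .
\]
Multiply \eqref{id} by $\rho=e^{-\ep\sqrt{1+|x-x_0|^2}}$ and integrate. By \eqref{rho} and the bound on $\nabla v$, we can fix $\ep$ so small that
\[
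\frac d{dt}\int\rho H\le\int H(\Delta\rho-\nabla v\cdot\nabla\rho)-\int\rho H+C\int\rho\le-\frac12\int\rho H+C
\]
for $t\ge t_1$. The value of $\int\rho H$ at $t_1$ is bounded uniformly in $x_0$. Hence, for all large $t$ and all $x_0$,
\[
\int_{B_1(x_0)}\frac{dx}{u(x,t)}\le C,\qquad\text{and so}\qquad\sup_{B_1(x_0)}u(\cdot,t)\ge c>0 .
\]
The parabolic Harnack inequality for \eqref{lin} (see \cite{Lie}) gives $\sup_{B_1(x_0)}u(\cdot,t)\le Cu(x_0,t+1)$. The theorem follows.
\end{proof}

\section{An upper bound for the signal in entire solutions}

The goal of this section is the following estimate. Its constant stays bounded as $\sigma\to0$, and also at the endpoint $\beta=\frac N4$ when $N\ge5$.

\begin{prop}\label{signal}
If $\beta\ge K_N$, then every entire solution satisfies
\[
\sigma v\le(1+\sigma)(1+\log\beta)\qquad\text{on }\R^N\times\R .
\]
\end{prop}

By translation invariance it suffices to consider the point $(0,0)$. Put
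\[
n=\kappa u,\qquad \cL=\p_t-\Delta+\sigma,\qquad\text{so that}\quad\cL v=n .
\]
For $f$ smooth and bounded with all its derivatives, let
\[
f^\sharp(s)=\int_{\R^N}G_s(x)f(x,-s)\,dx\qquad(s>0).
\]
Let $\E$ denote integration against the probability measure $\sigma e^{-\sigma s}G_s(x)\,dx\,ds$ on $\R^N\times(0,\infty)$, where functions of $(x,t)$ are evaluated at $t=-s$. Since $\p_sG_s=\Delta G_s$, we have
\begin{equation}\label{sharp}
(e^{-\sigma s}f^\sharp)'=-e^{-\sigma s}(\cL f)^\sharp .
\end{equation}
Integrating in $s$ gives
\begin{equation}\label{mom}
\E[\cL f]=\sigma f(0,0),\qquad \E[s^k\cL f]=k\,\E[s^{k-1}f]\quad(k\ge1).
\end{equation}
For $\gamma>0$ we set
\[
Q_\gamma=|D^2v|^2+n\Delta v+\gamma n^2 .
\]
The next two lemmas bound $\E Q_\gamma$ from below. They use only the linear relation $\cL v=n$.

\begin{lem}\label{three}
Let $\gamma\ge\frac N4$ and
\[
\gamma_2=\gamma-\frac{N+4}{20},\qquad\gamma_1=\gamma-\frac{N+2}{4(3+4\gamma_2)},\qquad\gamma_0=\gamma-\frac N{4(1+2\gamma_1)} .
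\]
If $\gamma_1,\gamma_2\ge0$, then $\E Q_\gamma\ge\gamma_0(\E n)^2$.
\end{lem}

\begin{proof}
Under $\E$, the vector $\xi=x/\sqrt{2s}$ is a standard Gaussian independent of $s$. Put $r=|\xi|^2$ and $p_k=s^k\Delta^kG_s/G_s$. Then
\[
p_0=1,\qquad p_1=\tfrac12(r-N),\qquad p_2=\tfrac14\big(r^2-2(N+2)r+N(N+2)\big).
\]
These polynomials are orthogonal, and $h_k=\E p_k^2$ is given by
\[
h_0=1,\qquad h_1=\frac N2,\qquad h_2=\frac{N(N+2)}2 .
\]
Integration by parts in $x$ gives
\[
n_k:=\E[p_kn]=\E[s^k\Delta^kn],\qquad y_k:=\E[p_k\Delta v]=\E[s^k\Delta^{k+1}v].
\]
Applying \eqref{mom} to $f=\Delta^kv$, we obtain
\begin{equation}\label{chain}
n_1=y_0,\qquad n_2=2y_1 .
\end{equation}

Let $D_0^2v=D^2v-\frac{\Delta v}NI$. Then
\begin{equation}\label{sos}
Q_\gamma=|D^2_0v|^2+\frac1N\Big(\Delta v+\frac N2n\Big)^2+\Big(\gamma-\frac N4\Big)n^2 .
\end{equation}
By Bessel's inequality, the last two terms have expectation at least
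\begin{equation}\label{b1}
\sum_{k=0}^2\frac1{h_k}\Big(\frac{y_k^2}N+y_kn_k+\gamma n_k^2\Big).
\end{equation}

To treat the first term when $N\ge2$, let $P_k=s^kD^2\Delta^{k-1}G_s/G_s$ for $k=1,2$. This matrix has trace $p_k$, and $\E[P_k:D^2v]=y_k$. Its trace-free part $T_k$ therefore satisfies
\[
\E[T_k:D^2_0v]=\Big(1-\frac1N\Big)y_k .
\]
With $T=\xi\otimes\xi-\frac rNI$, differentiation gives $T_1=\frac12T$ and $T_2=\frac14(r-N-4)T$. We have $|T|^2=(1-\frac1N)r^2$ and $\E r^2=N(N+2)$. After weighting by $r^2/\E r^2$, the variable $r$ has the $\chi^2$ distribution with $N+4$ degrees of freedom, hence mean $N+4$ and variance $2(N+4)$. It follows that
\[
\E[T_1:T_2]=0,\qquad\E|T_1|^2=\frac{(N-1)(N+2)}4,\qquad\E|T_2|^2=\frac{(N-1)(N+2)(N+4)}8 .
\]
Bessel's inequality now yields
\begin{equation}\label{b2}
\E|D_0^2v|^2\ge\frac{2(N-1)}{N(N+2)}\frac{y_1^2}{h_1}+\frac{4(N-1)}{N(N+4)}\frac{y_2^2}{h_2},
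\end{equation}
and this is trivially true for $N=1$. Adding \eqref{b1} and \eqref{b2}, we find
\[
\E Q_\gamma\ge\sum_{k=0}^2\frac1{h_k}\Big(\frac{2k+1}{N+2k}y_k^2+y_kn_k+\gamma n_k^2\Big).
\]

We minimize successively over $y_2,y_1,y_0$, using \eqref{chain}. The term $k=2$ is at least
\[
\frac{\gamma_2n_2^2}{h_2}=\frac{4\gamma_2y_1^2}{(N+2)h_1}.
\]
Adding the term $k=1$ gives at least
\[
\frac1{h_1}\Big(\frac{3+4\gamma_2}{N+2}y_1^2+y_1n_1+\gamma n_1^2\Big)\ge\frac{\gamma_1n_1^2}{h_1}=\frac{2\gamma_1}Ny_0^2 .
\]
Adding the term $k=0$ gives at least
\[
\frac{1+2\gamma_1}Ny_0^2+y_0n_0+\gamma n_0^2\ge\gamma_0n_0^2 .
\]
Since $n_0=\E n$, the lemma is proved.
\end{proof}

The second lemma is needed only for $N\ge24$. The proof of Theorem \ref{T2} can be completed without it, since Lemma \ref{three} applies with $\gamma=\frac N4$ for all $N\ge6$.

\begin{lem}\label{hardy}
If $N\ge8$, then $\E Q_\gamma\ge(\gamma+2-\sqrt{2N})\,\E n^2$.
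\end{lem}

\begin{proof}
Parseval's identity for Hermite polynomials reads
\[
(f^2)^\sharp=\sum_\nu\frac{(2s)^{|\nu|}}{\nu!}\big((\p^\nu f)^\sharp\big)^2,
\]
where $\nu$ runs over the multi-indices. Write $k=|\nu|$, $f_\nu=(\p^\nu v)^\sharp$ and $g_\nu=(\p^\nu n)^\sharp$. Then
\[
(|D^2v|^2)^\sharp=\sum_{k\ge2}\frac{k(k-1)(2s)^{k-2}}{\nu!}f_\nu^2,\qquad(n^2)^\sharp=\sum_\nu\frac{(2s)^k}{\nu!}g_\nu^2 .
\]
By \eqref{sharp}, $f_\nu'=\sigma f_\nu-g_\nu$. For $k\ge2$, integrating $(s^{k-1}e^{-\sigma s}f_\nu^2)'$ over $(0,\infty)$ and dropping a nonnegative term gives
\[
(k-1)\int_0^\infty e^{-\sigma s}s^{k-2}f_\nu^2\,ds\le2\int_0^\infty e^{-\sigma s}s^{k-1}f_\nu g_\nu\,ds .
\]
By the Cauchy--Schwarz inequality we obtain the Hardy-type bound
\[
(k-1)^2\int_0^\infty e^{-\sigma s}(2s)^{k-2}f_\nu^2\,ds\le\int_0^\infty e^{-\sigma s}(2s)^kg_\nu^2\,ds .
\]
Put $Y^2=\E|D^2v|^2$ and $Z^2=\E n^2$. As $\frac k{k-1}\le2$, summation gives $Y\le\sqrt2Z$. Finally, $\E Q_\gamma\ge Y^2-\sqrt NYZ+\gamma Z^2$, and for $N\ge8$ the right side is nonincreasing in $Y\in[0,\sqrt2Z]$.
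\end{proof}

\begin{proof}[Proof of Proposition \ref{signal}]
We first show that
\begin{equation}\label{lower}
(\E n)^2\le(1+\log\beta)\,\E Q_\beta .
\end{equation}
Since $Q_\beta\ge Q_{K_N}$, it suffices to prove $\E Q_{K_N}\ge(\E n)^2/(1+\log K_N)$.

For $N\ge24$, Lemma \ref{hardy} gives $\E Q_{K_N}\ge\E n^2\ge(\E n)^2$.

For $6\le N\le23$, use Lemma \ref{three} with $\gamma=\frac N4$. Here
\[
\gamma_2=\frac{N-1}5\ge1,\qquad\gamma_1\ge\frac N4-\frac{N+2}{28}\ge1,\qquad\gamma_0\ge\frac N4-\frac N{12}\ge1 .
\]

For $N\le5$, use Lemma \ref{three} with $\gamma=1+\frac N{20}\ge\frac N4$. Here
\[
\gamma_2=\frac45,\qquad\gamma_1=\frac{285+3N}{310},\qquad\gamma_0=1+\frac N{20}-\frac{155N}{4(440+3N)} .
\]
The following lower bounds show that $\gamma_0(1+\log\gamma)>1$ in each case:
\[
\begin{array}{c|ccccc}
N&1&2&3&4&5\\\hline
\gamma_0>&0.96&0.92&0.89&0.85&0.82\\
1+\log\gamma>&1.048&1.095&1.139&1.182&1.223
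\end{array}
\]
This proves \eqref{lower}.

Now we use the first equation of \eqref{S}. With $g=\frac12|\nabla v|^2$ we have
\begin{align*}
n_t&=\Delta n-\nabla n\cdot\nabla v-n\Delta v+n-\beta n^2,\\
g_t&=\Delta g-|D^2v|^2-2\sigma g+\nabla n\cdot\nabla v .
\end{align*}
Thus $\cL(n+g)=-Q_\beta+(1+\sigma)n-\sigma g$. By \eqref{mom}, $\E[\cL(n+g)]=\sigma(n+g)(0,0)\ge0$, and hence
\[
\E Q_\beta\le(1+\sigma)\E n .
\]
Together with \eqref{lower} this gives $\E n\le(1+\sigma)(1+\log\beta)$. Since $\E n=\sigma v(0,0)$ by \eqref{mom}, the proof is complete.
\end{proof}

\section{Asymptotic behavior of solutions with admissible data}

In this section we show that the equilibrium is the only entire solution under (H1) or (H2), and then deduce Theorems \ref{T2} and \ref{T3}. The first lemma reduces the uniqueness to finding a suitable entropy.

\begin{lem}\label{liou}
Let $(u,v)$ be an entire solution whose range lies in a compact rectangle $\mathcal R\subset(0,\infty)^2$ containing $(1,v_*)$. Suppose that $H\in C^2((0,\infty)^2)$ has a critical point at $(1,v_*)$, that $\cQ_H\ge0$ along the solution, and that $R_H\le-cd^2$ on $\mathcal R$ for some $c>0$. Then $(u,v)\equiv(1,v_*)$.
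\end{lem}

\begin{proof}
After subtracting a constant from $H$, we have $|H|\le Cd^2$ and $|uH_u|\le Cd$ on $\mathcal R$. Let $\rho=e^{-\ep\sqrt{1+|x|^2+t^2}}$. All integrals below are over $\R^N\times\R$ and are finite, and $C$ does not depend on $\ep$. Testing
\[
(\p_t-\Delta)\frac{V^2}2=-|\nabla v|^2+V(\kappa U-\sigma V)
\]
with $\rho$ and using \eqref{rho}, we get
\begin{equation}\label{cacc}
\iint\rho|\nabla v|^2\le C\iint\rho d^2 .
\end{equation}
Testing \eqref{id} with $\rho$, we then obtain
\[
c\iint\rho d^2\le\iint\big[H(\rho_t+\Delta\rho)+uH_u\nabla v\cdot\nabla\rho\big]\le C\ep\iint\rho\,(d^2+|\nabla v|^2)\le C\ep\iint\rho d^2 .
\]
For small $\ep$ this forces $d\equiv0$.
\end{proof}

The second lemma constructs the entropy for small $\sigma$. The idea is to take $\psi^2=(v/v_*)^{-1/\sigma}$ in \eqref{Qpsi}, because this choice removes the singular term $1/u$ from $R_H$. This power satisfies $\psi''\ge\psi/4$ only for $\sigma v\le\sqrt{1+2\sigma}$, so we modify it beyond that point.

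\begin{lem}\label{entropy}
Let $\beta\ge1.05$, $\sigma\le\frac1{16}$ and $v_2=(1+\sigma)(1+\log\beta)/\sigma$. There is a positive function $\psi\in C^2(0,\infty)$ such that
\begin{equation}\label{newH}
H(u,v)=\frac{\psi(v)^2}u+u+\beta v
\end{equation}
has a critical point at $(1,v_*)$ and satisfies $\cQ_H\ge0$. Moreover, for each $m\in(0,v_*)$ there is $c>0$ such that $R_H\le-cd^2$ on $(0,\infty)\times[m,v_2]$.
\end{lem}

\begin{proof}
Put
\[
\omega=\sqrt{1+2\sigma},\qquad v_1=\frac\omega\sigma,\qquad w=\frac v{v_*}=\beta\sigma v,\qquad\psi_0(v)=w^{-\frac1{2\sigma}} .
\]
Since $1\le\omega\le1+\sigma$ and $\beta>1$, we have $v_*<v_1<v_2$. Also
\[
\psi_0'=-\frac{\psi_0}{2\sigma v},\qquad\psi_0''=\Big(\frac{v_1}v\Big)^2\frac{\psi_0}4 .
\]
Let $\psi=\psi_0$ on $(0,v_1]$. For $\tau=v-v_1\ge0$, let
\[
\psi(v)=\psi_0(v_1)\big(Ae^{-\tau/2}+Be^{\tau/2}\big),\qquad A=\frac{1+\omega^{-1}}2,\quad B=\frac{1-\omega^{-1}}2 .
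\]
Then $\psi$ is positive and of class $C^2$, and $\psi''\ge\psi/4$ everywhere. The linear part of $H$ does not contribute to $\cQ_H$, so \eqref{Qpsi} gives $\cQ_H\ge0$.

Write $\phi=\psi^2$. Since $\phi(v_*)=1$ and $\phi'(v_*)=-\beta$, the point $(1,v_*)$ is critical for $H$. A direct computation gives
\begin{equation}\label{RH}
R_H=-(u-1)^2-\frac{\phi+\sigma v\phi'}u-F(v),\qquad F=w-1-(\phi+\kappa\phi').
\end{equation}

\smallskip
\noindent{\bf Claim 1.} \emph{$\phi+\sigma v\phi'\ge0$ on $(0,\infty)$.}

Equality holds on $(0,v_1]$. For $v\ge v_1$,
\[
(\psi'\psi_0-\psi\psi_0')'=\frac{\psi\psi_0}4\Big(1-\frac{v_1^2}{v^2}\Big)\ge0 .
\]
Hence $\psi'/\psi\ge\psi_0'/\psi_0=-1/(2\sigma v)$, which is the claim.

\smallskip
\noindent{\bf Claim 2.} \emph{$F\ge cV^2$ on $[m,v_2]$ for some $c>0$.}

On $(0,v_1]$ we have
\[
F=(w-1)\big(1-w^{-1-1/\sigma}\big).
\]
This is positive except for a nondegenerate double zero at $v_*$. In particular $F(v_1)>0$, and it remains to prove $F>0$ on $[v_1,v_2]$. On this interval
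\[
\phi+\kappa\phi'=\phi(v_1)\big[(1-\kappa)A^2e^{-\tau}+2AB+(1+\kappa)B^2e^\tau\big].
\]
As $\kappa<1$, the function $F$ is concave there, so it is enough to show $F(v_2)\ge F(v_1)$. Let $L=\log\beta$ and $\tau_2=v_2-v_1$. The last formula gives
\[
F(v_2)-F(v_1)\ge\beta\sigma\tau_2-2B^2\phi(v_1)e^{\tau_2}.
\]
From $1\le\omega\le1+\sigma$ we obtain
\[
L\le\sigma\tau_2\le L+\sigma(1+L),\qquad\phi(v_1)=(\beta\omega)^{-1/\sigma}\le e^{-L/\sigma}.
\]
Thus $\phi(v_1)e^{\tau_2}\le e^{1+L}=e\beta$. Furthermore $\omega^{-1}\ge1-\sigma$, so $B\le\sigma/2$. Therefore
\[
F(v_2)-F(v_1)\ge\beta\Big(L-\frac{e\sigma^2}2\Big)\ge\beta\Big(\log1.05-\frac e{512}\Big)>0 .
\]
This proves Claim 2. The lemma follows from \eqref{RH} and the two claims.
\end{proof}

\begin{prop}\label{rigid}
Under {\rm(H1)} or {\rm(H2)}, the only entire solution is $(1,v_*)$.
\end{prop}

\begin{proof}
Assume (H1), and take $H=u-\log u+V^2/8$. It has a critical point at $(1,v_*)$, and
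\[
\cQ_H=\Big|\frac{\nabla u}u-\frac{\nabla v}2\Big|^2,\qquad R_H=-U^2+\frac\kappa4UV-\frac\sigma4V^2 .
\]
The form $R_H$ is negative definite because $\kappa<4\sqrt\sigma$. So Lemma \ref{liou} applies.

Assume (H2). If $\sigma>\frac1{16}$, then $\kappa<1<4\sqrt\sigma$, and (H1) holds. If $\sigma\le\frac1{16}$, Proposition \ref{signal} gives $v\le v_2$. Then Lemma \ref{liou} applies with the entropy of Lemma \ref{entropy}.
\end{proof}

The last lemma upgrades convergence to convergence at the linear rate.

\begin{lem}\label{rate}
Let $\kappa<\kappa_T$. If $W=(U,V)\to0$ in $X$ as $t\to\infty$, then $\|W(t)\|_X\le Ce^{-\alpha t}$ for each $\alpha\in(0,\alpha_*)$.
\end{lem}

\begin{proof}
The pair $W$ solves
\[
U_t=\Delta U-\Delta V-U-\nabla\cdot(U\nabla V)-U^2,\qquad V_t=\Delta V-\sigma V+\kappa U .
\]
Let $S(t)$ be the solution operator on $X$ of the linear part. We use the variation of constants formula for the heat semigroup, the bound $\|\nabla G_t\|_{L^1}\le Ct^{-1/2}$ and the singular Gronwall inequality. They show that, for each fixed integer $j\ge1$ and for $\|W(t)\|_X$ small enough,
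\begin{equation}\label{quad}
\|W(t+j)-S(j)W(t)\|_X\le C_j\|W(t)\|_X^2 .
\end{equation}

The operator $S(j)$ is the Fourier multiplier $E(\xi)^j$, where
\[
E(\xi)=e^{-|\xi|^2}\exp\begin{pmatrix}-1&|\xi|^2\\\kappa&-\sigma\end{pmatrix}.
\]
Conjugation by ${\rm diag}((1+|\xi|^2)^{1/2},1)$ makes the matrix in the exponent $O(1+|\xi|)$. Hence the entries of $E$ are Schwartz functions.

By the definition of $\alpha_*$, the spectral radius of $E(\xi)$ is at most $e^{-\alpha_*}$. Schur triangularization of $2\times2$ matrices then gives $|E(\xi)^j|\le Cje^{-\alpha_*j}$, uniformly in $\xi$. A derivative of order $l\le N$ of $E^j$ is a sum of $j^l$ products, each with at most $l$ differentiated factors. In each product we keep one factor to provide decay in $\xi$, and estimate the blocks of undifferentiated factors by the last bound. This yields
\[
\|(1+|\xi|^2)E^j\|_{H^N}\le Cj^Ce^{-\alpha_*j}.
\]
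The kernel of $S(j)$ and its gradient therefore have $L^1$ norm at most $Cj^Ce^{-\alpha_*j}$.

Fix $j$ so large that $S(j)$ has norm at most $\frac12e^{-\alpha j}$ on $X$. By \eqref{quad}, $\|W(t+j)\|_X\le e^{-\alpha j}\|W(t)\|_X$ for all large $t$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $(u,v)$ be a bounded solution with admissible data, and take any $x_j\in\R^N$ and $t_j\to\infty$. By Lemma \ref{reg}, a subsequence of $(u,v)(\cdot+x_j,\cdot+t_j)$ converges locally uniformly with all derivatives. By Theorem \ref{T1}, the limit is an entire solution, and by Proposition \ref{rigid} it equals $(1,v_*)$. Since the sequences were arbitrary, $(U,V)\to0$ in $X$.

Under (H1) we have $\kappa<4\sqrt\sigma\le\kappa_T$, and under (H2) we have $\kappa<1<\kappa_T$. So Lemma \ref{rate} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
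The solution is bounded by \cite[Theorem 1.2]{SX1}. For $N\ge5$, (H2) holds because $K_N\le\frac N4$. For $N\le4$, the additional hypothesis is (H2) or (H1). Now apply Theorem \ref{T3}.
\end{proof}

\section{Steady states}

\begin{proof}[Proof of Theorem \ref{T4}]
{\bf (i)} Here $\beta\ge1$. By elliptic regularity, the steady state is an entire solution independent of $t$. With $\ell=\log u$, the equations give
\[
U=\beta(\sigma V-\Delta V),\qquad\Delta\ell-\nabla\ell\cdot\nabla V=-|\nabla\ell|^2+\Delta V+U .
\]
Consequently
\begin{align*}
\nabla\cdot(\nabla u-u\nabla V+\beta\nabla V)&=U^2+\beta\sigma V,\\
\nabla\cdot(e^{-V}\nabla\ell)&=e^{-V}\big(-|\nabla\ell|^2-(\beta-1)\Delta V+\beta\sigma V\big),\\
\nabla\cdot(e^{-V}\nabla V)&=e^{-V}\big(\Delta V-|\nabla V|^2\big).
\end{align*}
From the first identity subtract the second and $\beta-1$ times the third. We find that the field
\[
J=(u-e^{-V})\nabla\ell+\big(\beta-u-(\beta-1)e^{-V}\big)\nabla V
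\]
satisfies
\[
\nabla\cdot J=U^2+\beta\sigma V(1-e^{-V})+e^{-V}|\nabla\ell|^2+(\beta-1)e^{-V}|\nabla V|^2\ge c\,(d^2+|\nabla\ell|^2).
\]
Both coefficients in $J$ vanish at the equilibrium, so $|J|\le C(d^2+|\nabla\ell|^2+|\nabla V|^2)$. Test with $\rho=e^{-\ep\sqrt{1+|x|^2}}$ and use the stationary version of \eqref{cacc}. This gives
\[
c\int\rho\,(d^2+|\nabla\ell|^2)\le C\ep\int\rho\,(d^2+|\nabla\ell|^2),
\]
and so $d\equiv0$.

\medskip
For (ii) and (iii), it suffices to construct solutions in dimensions one and two, respectively. We seek steady states that are periodic functions of $\sqrt z\,x$, with $z>0$ as a parameter. On a fixed torus the problem becomes
\begin{equation}\label{bif}
z\Delta U-z\nabla\cdot\big((1+U)\nabla V\big)-U-U^2=0,\qquad V=\kappa(\sigma-z\Delta)^{-1}U .
\end{equation}
The left side is a smooth map from $C^{2,1/2}$ to $C^{0,1/2}$. Its linearization at $U=0$ is Fredholm of index zero. On the eigenspace $-\Delta=p$ it acts as multiplication by $-D(zp,\kappa)$, where
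\[
D(z,\kappa)=1+z-\frac{\kappa z}{\sigma+z}=\frac{z^2+(1+\sigma-\kappa)z+\sigma}{\sigma+z}.
\]
Every small nonzero solution of \eqref{bif} gives a nonconstant positive steady state.

\medskip
{\bf (ii)} For $\kappa>\kappa_T$, the function $D(\cdot,\kappa)$ has two simple positive zeros $z_-<z_+$. Work with even $2\pi$-periodic functions of one variable. At $z=z_+$ the kernel is spanned by $\cos x$, and $\p_zD(z_+,\kappa)\ne0$. The theorem of Crandall and Rabinowitz \cite{CR}, with $\kappa$ fixed and $z$ as the parameter, provides small nonzero solutions.

\medskip
{\bf (iii)} Let $e_1,e_2,e_3\in\R^2$ be unit vectors with sum zero. Work with periodic functions whose frequencies lie in $\mathbb Ze_1+\mathbb Ze_2$ and which are invariant under rotation by $\pi/3$. In this class the eigenspace $p=1$ is spanned by
\[
\varphi=\sum_{i=1}^3\cos(e_i\cdot x),
\]
and both $\varphi^2$ and $\varphi^3$ have mean $\frac32$.

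At $(z,\kappa)=(\sqrt\sigma,\kappa_T)$, we have $D(zp,\kappa)=0$ only for $p=1$. The Lyapunov--Schmidt reduction near this point gives $U=\eta\varphi+O(\eta^2)$ and a scalar equation
\[
\eta\,\Gamma(\eta,z,\kappa)=0,\qquad\Gamma(0,z,\kappa)=-D(z,\kappa),
\]
with $\Gamma$ smooth. At the critical point, $zV=(1+\sqrt\sigma)\eta\varphi+O(\eta^2)$. Since
\[
\int\varphi\,\nabla\cdot(\varphi\nabla\varphi)=\frac12\int\varphi^2\Delta\varphi=-\frac12\int\varphi^3,
\]
projecting the quadratic terms of \eqref{bif} onto $\varphi$ gives
\[
\p_\eta\Gamma(0,\sqrt\sigma,\kappa_T)=\Big(\frac{1+\sqrt\sigma}2-1\Big)\frac{\int\varphi^3}{\int\varphi^2}=\frac{\sqrt\sigma-1}2\ne0 .
\]
By the implicit function theorem, $\Gamma=0$ has a small solution $\eta(z,\kappa)$ for all $(z,\kappa)$ near $(\sqrt\sigma,\kappa_T)$. It is nonzero whenever $D(z,\kappa)\ne0$. For each $\kappa$ near $\kappa_T$ we can choose such a $z$. Together with (ii), this proves (iii).
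\end{proof}

\end{document}
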